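# Exponentially Accurate Numerical Techniques in Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the truncated equations for quantum moments solve the difference equations of loop quantum cosmology (LQC) with exponentially small error. For a sharply peaked state of a universe with volume of order $1/h$ in Planck units, truncation at order $K$ reproduces expectation values up to an error $(CKh)^{(K+1)/2}$. The best order gives an error $e^{-c/h}$. The number of equations does not depend on the volume, and von Neumann stability is not assumed. The result covers the isotropic models and the lattice-refined Bianchi I, II and IX models, with their discrete inner product. Finally, a solvable model shows that the rate is optimal and that the truncations can diverge as $K\to\infty$.

## 1 Introduction

A quantum cosmological model must resolve the classical singularity and also describe a large universe correctly. In LQC, both requirements are tested by following a semi-classical state under a difference equation. The review of Brizuela, Cartin and Khanna [1] describes two ways of doing so, and each has a serious limitation.

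The first is to solve the difference equation directly, as Ashtekar, Pawłowski and Singh did for the flat isotropic model [2]. The lattice must then grow with the volume. Hybrid grids [3] and parallel codes [4] have extended the accessible range, but have not removed this growth. In the improved dynamics of the Bianchi models [5], the steps also vary from point to point and the superselection sectors are dense in the anisotropies [6]. Moreover, the Bianchi I equation is von Neumann unstable [7]. The effect of its growing modes, and the numerical treatment of Bianchi II and IX, are listed as open in [1].

The second is to use effective equations. Taveras derived these for the flat model [8], and Rovelli and Wilson-Ewing explained their success at large volume [9]. Their systematic form is the truncation method of Bojowald and Skirzewski [10] (see also Ballentine and McRae [11]), which evolves expectation values together with moments up to some order $K$. Bojowald et al. observed rapid numerical convergence in $K$, while expecting the expansion to be only asymptotic [12]. Brizuela argued for the existence of an optimal order, and tested truncations by comparing successive ones [13]. To our knowledge, no error bound controlling the dependence on $K$ has been proved.

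Here we prove such a bound for the LQC difference equations and show that it is sharp. In particular, we obtain a derivation of the effective equations of the improved Bianchi models.

The closest mathematical results concern linear expansions of wave packets. Hagedorn and Joye proved their exponential accuracy for Schrödinger operators with analytic potentials [14]. Combescure and Robert developed the long-time estimates, and Robert gave an account of the analytic and Gevrey theory [15]. Section 3.2 adapts their method. The new ingredients are a stability estimate for the nonlinear moment equations which is uniform in $K$, the treatment of lattice-refined operators in the discrete inner product, and the lower bounds. All results are analytical, and no simulations are reported.

In Section 2 we set up the method and state the error bound, which is proved in Section 3. Section 4 applies it to particular models, and Section 5 is a summary. The lower bounds are derived in Appendix A.

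## 2 Essentials of the truncation method

### 2.1 Difference operators and Hilbert spaces

Let $h$ be a small parameter and put $\epsilon=\sqrt h$. In applications, $1/h$ is a typical volume in Planck units, and the rescaled configuration variables $x\in\mathbb R^D$ are of order one. On a bounded open set $X$, we consider finite sums
$$
(\Theta\psi)(x)=\sum_\nu f_\nu(x,h)\,\big[(-ih\partial)^{\gamma_\nu}\psi\big]\big(x+hs_\nu(x,h)\big). \tag{2.1}
$$
The functions $f_\nu$ and $s_\nu$ are bounded and holomorphic on a complex neighborhood of $\bar X\times\{0\}$, and $s_\nu$ is real for real arguments. Lattice refinement is the dependence of $s_\nu$ on $x$. The symbol of $\Theta$ is
$$
\sigma(x,\xi,h)=\sum_\nu f_\nu\,\xi^{\gamma_\nu}e^{is_\nu\cdot\xi},\qquad \sigma_0=\sigma|_{h=0}.
$$

We allow two kinds of Hilbert space.

* **Product case.** Each coordinate either carries Lebesgue measure, or is restricted to a lattice $x_*+h\mathbb Z$ with mass $h$ per site. In a lattice direction, $s_\nu$ is an integer and $\gamma_\nu$ vanishes.
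* **Polymer case.** The coordinate $x_1$ lies on a lattice as above, and $x'=(x_2,\dots,x_D)$ carries the counting measure on $\mathbb R^{D-1}$. There are no derivatives in (2.1), and $s_\nu$ depends only on $x_1$ and $h$.

Momenta conjugate to lattice coordinates are angles. We fix a compact set $\mathcal Z$ of phase space lying over $X$, and a smooth cut-off $0\le\chi\le1$, supported in $X$ and equal to one near the projection of $\mathcal Z$.

For each small $h$, we take $\Theta$ to be any self-adjoint operator which acts by (2.1) on wave functions supported in $\operatorname{supp}\chi$, the result vanishing outside $X$. These wave functions are taken smooth in the continuous variables. Nothing else is assumed about $\Theta$ near the singularity or at infinity.

The evolution equation is
$$
ih\,\partial_t\Psi=F(\Theta)\Psi, \tag{2.2}
$$
where $F$ is a real Borel function, grows at most linearly, and is analytic near $\sigma_0(\mathcal Z)$. A dust clock [16] gives $F(E)=E$. A massless scalar clock gives $F(E)=-\sqrt{|E|}$, with $\sigma_0>0$ on $\mathcal Z$.

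Observables have the same form, $O=\Phi(\Theta')$, with $\Phi$ bounded. Examples are the volume, the holonomies and the energy density, with $\Phi$ equal to the identity on the range of interest and cut off beyond it.

The effective Hamiltonian is $H_0=F(\sigma_0)$. Let $z_c(t)$, $0\le t\le T$, be one of its trajectories contained in $\mathcal Z$. We write $S(t)$ for the linearized flow along it, and $\Gamma=\max_t\|S(t)\|\ge1$.

### 2.2 Semi-classical states

A state is described by a profile $\varphi(u)\in L^2(\mathbb R^D)$ and a center $z=(q,\xi)$, through
$$
(W_z\varphi)(x)=\rho(x')\,\chi(x)\,h^{-D/4}e^{i\xi\cdot(x-q)/h}\,\varphi\big((x-q)/\epsilon\big). \tag{2.3}
$$
In the product case $\rho=1$.

In the polymer case, smooth functions are not normalizable and a weight is needed. At fixed $h$, only finitely many displacements of $x'$ occur in $\Theta$ and $\Theta'$ on $X$. Choose a finitely generated dense subgroup $\mathcal G\cong\mathbb Z^n$ of $\mathbb R^{D-1}$ containing them, and let $|\cdot|_{\mathcal G}$ be the $\ell^1$ norm on $\mathbb Z^n$. We set
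$$
\rho(x')=N_R\,e^{-|x'|_{\mathcal G}/R}\quad\text{on }\mathcal G,\qquad \rho=0\quad\text{elsewhere}.
$$
The constant $N_R$ is fixed by $\sum\rho^2\beta=\int\beta\,dx'$, for a chosen nonzero continuous function $\beta\ge0$ of compact support. The parameter $R$ will be large.

A *word* $w$ is a product of $|w|$ components of $\hat Y=(u,-i\partial_u)$. For $A\ge1$ we use the Gelfand–Shilov norm
$$
\|\varphi\|_A=\sup_w\frac{\|w\varphi\|}{(A\sqrt{|w|})^{|w|}},\qquad 0^0=1 .
$$
Any normalized finite sum of polynomials times Gaussians, squeezed or not, has $\|\varphi\|_A=1$ for some $A$. Our initial state is
$$
\Psi(0)=W_{z_c(0)}\varphi,\qquad \|\varphi\|=\|\varphi\|_A=1,\qquad \langle\varphi,\hat Y\varphi\rangle=0 .
$$

If $B$ is a combination of words of lengths $k,k-2,\dots$, let $|B|_k$ be the least possible sum of the moduli of its coefficients. This quantity is submultiplicative. The inequality
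$$
(k+l)^{k+l}\le2^{k+l}k^kl^l \tag{2.4}
$$
gives
$$
\|B\varphi\|_{2A}\le|B|_k\,(2A\sqrt k)^k\,\|\varphi\|_A. \tag{2.5}
$$

### 2.3 Moment equations

Expand $\sigma(z+\epsilon\hat Y,\epsilon^2)=\sum_k\epsilon^kB_k(z)$, placing $u$ to the left of the derivatives. Applying the Taylor series of $F$ at $B_0=\sigma_0(z)$ gives a formal series $\sum_k\epsilon^kH_k(z)$, where for $k\ge1$
$$
H_k=\sum_{j=1}^k c_j\sum_{k_1+\dots+k_j=k}B_{k_j}\cdots B_{k_1},\qquad c_j=\frac{F^{(j)}(\sigma_0(z))}{j!},\quad k_i\ge1. \tag{2.6}
$$
There are $2^{k-1}$ compositions of $k$. Cauchy's estimates therefore give
$$
|B_k|_k,\ |H_k|_k\le C^{k+1} \tag{2.7}
$$
on a complex neighborhood of $\mathcal Z$. The operators $O_k$ are defined in the same way and obey the same bound.

Let $\mathsf H_k(z;y)$ be the Weyl symbol of $\epsilon^kH_k$ in the variable $y=\epsilon Y$. It is a polynomial in $y$ and $h$ of weight $k$, where $y$ has weight one and $h$ has weight two. The formal sum $\mathsf H=\sum_k\mathsf H_k$ depends on $z$ and $y$ only through $z+y$. Indeed, this is true of $\sigma$, and the formal series for $F$ is unchanged when it is re-expanded about a nearby scalar. Thus $\mathsf H$ is the usual Weyl expansion of $F(\Theta)$. We define $\mathsf O=\sum_k\mathsf O_k$ likewise.

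The unknowns are the mean $z$ and the Weyl-ordered central moments $G^\alpha$. We collect them in a linear functional $g$ with
$$
g(1)=1,\qquad g(y_i)=0,\qquad g(y^\alpha)=G^\alpha .
$$
Write $\#$ for the Moyal product and $\{P,Q\}=(P\#Q-Q\#P)/ih$. The equations of [10] are
$$
\dot z_i=g(\{y_i,\mathsf H\}),\qquad \frac{d}{dt}g(P)=g(\{P,\mathsf H\})-\dot z\cdot g(\nabla P), \tag{2.8}
$$
for each monomial $P$.

To truncate at order $K$, we give $G^\alpha$ weight $|\alpha|$, substitute for $\dot z$, and delete all terms of total weight greater than $K$. This leaves $\binom{K+2D}{2D}-1$ nonlinear ordinary differential equations. The initial data are $z=z_c(0)$ and $G^\alpha=\epsilon^{|\alpha|}\langle\varphi,(\hat Y^\alpha)_{\rm Weyl}\varphi\rangle$. The predicted value of $O$ is
$$
O^{(K)}(t)=\sum_{k\le K}g\big(\mathsf O_k(z;\cdot)\big).
$$
For $K=1$, these are the usual effective equations.

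**Theorem.** *There are constants $C$ and $p$, independent of $h$, $K$, $T$, $A$ and the self-adjoint extension, with the following property. Put $L=C[A(1+T)\Gamma]^p$. If $K\ge1$ and $L^2(K+1)h\le1$, the truncated equations have a solution on $[0,T]$, and*
$$
\big|\langle\Psi(t),O\Psi(t)\rangle-O^{(K)}(t)\big|\le\big[L^2(K+1)h\big]^{(K+1)/2}. \tag{2.9}
$$
*In the polymer case this holds for all sufficiently large $R$, the threshold depending on $h$ and $L$.*

For small $h$, the choice $K+1=\lfloor1/(eL^2h)\rfloor$ gives an error of at most
$$
\sqrt e\,\exp\!\big(-1/(2eL^2h)\big). \tag{2.10}
$$
Any larger tolerance $\delta$ is reached with $K=O(\ln(1/\delta))$, so the number of equations does not grow with the volume. Since $\Gamma\le e^{CT}$, the error remains $O(\exp(-h^{-1/2}))$ for $T\le c\ln(1/h)$ at fixed $A$, as long as the trajectory stays in $\mathcal Z$.

## 3 Accuracy of the truncated equations

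In this section $C$, $p$ and $L$ may increase from one line to the next. We write
$$
\delta_m=(L\epsilon\sqrt m)^m,\qquad m\ge1 .
$$
Factors such as $L$ or $C^m$ are absorbed in $\delta_m$ by increasing $L$. We assume throughout that $L\epsilon\le1$.

### 3.1 Local expansion of the difference equation

**Lemma 1.** *Let $z\in\mathcal Z$, $m\ge1$ and $\|\varphi\|_A,\|\varphi'\|_A\le1$. Then*
$$
\big|\langle W_z\varphi,W_z\varphi'\rangle-\langle\varphi,\varphi'\rangle\big|\le\delta_m, \tag{3.1}
$$
$$
\Big\|\Theta W_z\varphi-W_z\sum_{k<m}\epsilon^kB_k\varphi\Big\|\le\delta_m. \tag{3.2}
$$

*Proof.* Sobolev's inequality and (2.4) give, for all $m\ge0$ and all multi-indices $\alpha$,
$$
(1+|u|)^{m+D}|\partial^\alpha\varphi(u)|\le L^{1+m+|\alpha|}\,m^{m/2}|\alpha|^{|\alpha|/2}.
$$
Summing the Taylor series of $\varphi$, we find for complex $|\tau|\le1/L$ and derivatives of bounded order
$$
|\partial^\gamma\varphi(u+\tau)|\le M(u):=L(L\sqrt m)^m(1+|u|)^{-m-D}. \tag{3.3}
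$$
The Fourier transform of $\varphi$ obeys the same bound, because $\|\cdot\|_A$ is Fourier invariant.

*Product case.* Where the cut-off equals one, $\Theta W_z\varphi$ has the profile
$$
\sum_\nu f_\nu\,e^{is_\nu\cdot\xi}\,\big[(\xi-i\epsilon\partial)^{\gamma_\nu}\varphi\big](u+\epsilon s_\nu),
$$
with $f_\nu$ and $s_\nu$ evaluated at $(q+\epsilon u,\epsilon^2)$. For fixed $u$, this is holomorphic in $\epsilon$ and bounded by $CM(u)$ on the disc
$$
|\epsilon|\le\epsilon_u:=\frac1{L(1+|u|)} .
$$
Its Taylor coefficients are $(B_k\varphi)(u)$.

If $\epsilon\le\epsilon_u/2$, the cut-off plays no role, and Cauchy's estimate bounds the remainder after $m$ terms by $CM(\epsilon/\epsilon_u)^m$. If $\epsilon>\epsilon_u/2$, the exact profile, including the cut-off, is at most $CM$ by (3.3). Each of the $m$ Taylor terms is then at most $CM(2\epsilon/\epsilon_u)^m$.

In both regions, the remainder is at most $\delta_m(1+|u|)^{-D}$. Squaring and integrating, or summing over a lattice of spacing $\epsilon$, proves (3.2).

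For (3.1), the cut-off acts only where $|u|\ge c/\epsilon$, so (3.3) removes it at a cost $\delta_m$. The Fourier transform of $\bar\varphi\varphi'$ is a convolution of two functions obeying (3.3), and hence obeys a bound of the same form. In the Poisson summation formula, the nonzero dual lattice points have modulus at least $2\pi/\epsilon$. Their total contribution is therefore at most $\delta_m$.

*Polymer case.* We use the standard averaging argument for amenable groups. Translation by $a\in\mathcal G$ changes $\rho$ by a factor between $e^{-|a|_{\mathcal G}/R}$ and $e^{|a|_{\mathcal G}/R}$. Since $\mathcal G$ is dense, every compact set is covered by finitely many $\mathcal G$-translates of the set $\{\beta>\frac12\max\beta\}$. The measures $\mu_R=\sum_{x'}\rho(x')^2\delta_{x'}$ are thus locally bounded, uniformly for $R\ge1$.

Every vague limit as $R\to\infty$ is invariant under $\mathcal G$, and so under all translations. By the normalization, it is Lebesgue measure. Hence $\mu_R$ converges vaguely to $dx'$, and it does so uniformly on bounded equicontinuous families with a common compact support.

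At fixed $h$, the functions occurring in (3.1) form such a family. The pointwise bound used for (3.2) can likewise be integrated against $\mu_R$. Finally, moving $\rho$ through the shifts in $\Theta$ adds an error of norm $O(1/R)$. All the additional errors tend to zero as $R\to\infty$. Since $\inf_m\delta_m>0$, they can be absorbed for every $m$ at once. ∎

Applying (3.1) and (3.2) to the symmetric operator $\Theta$, and comparing powers of $\epsilon$, shows that every $B_k$ is symmetric. Thus $\sigma_0$ is real, and every $H_k$ is symmetric.

The square root in (2.2) is a nonlocal operator. The next lemma shows that it has a local expansion nevertheless.

**Lemma 2.** *Estimate (3.2) holds with $\Theta$ and $B_k$ replaced by $F(\Theta)$ and $H_k$, and also by $O$ and $O_k$.*

*Proof.* Put $E=\sigma_0(z)$, and define divided differences by $F_0=F$ and
$$
F_j(\lambda)=c_j+(\lambda-E)F_{j+1}(\lambda),\qquad c_0=F(E).
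$$
For $j\ge1$ we have $\sup_{\mathbb R}|F_j|\le C^j$. Near $E$ this is Cauchy's estimate. Away from $E$ it follows from the recursion and the linear growth of $F$. The spectral theorem gives
$$
F_j(\Theta)W_z\psi=c_jW_z\psi+F_{j+1}(\Theta)\,(\Theta-E)W_z\psi .
$$
Start with $j=0$ and $\psi=\varphi$, and expand the last factor by (3.2). Repeat this for each resulting profile $\psi=\epsilon^lB_{k_j}\cdots B_{k_1}\varphi$ with $l=k_1+\dots+k_j<m$, using $m-l$ terms of the expansion. The main terms add up to (2.6).

By (2.5) and (2.7), each step has an error of at most
$$
C^{l+1}(2A\epsilon\sqrt l)^l\,\delta_{m-l}\le\delta_m .
$$
There are $2^{m-1}$ steps, which proves the claim. The proof for $O$ is identical. ∎

### 3.2 Evolution of the wave function

We now follow [14, 15]. Evaluating the $H_k$ at $z_c(t)$, define profiles $\varphi_n(t)$ by
$$
i\dot\varphi_n=\sum_{k=2}^{n+2}H_k\,\varphi_{n+2-k},\qquad \varphi_0(0)=\varphi,\qquad \varphi_n(0)=0\quad(n\ge1). \tag{3.4}
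$$
Let $\vartheta(t)=\int_0^t(\xi_c\cdot\dot q_c-H_0)\,dt'$.

**Lemma 3.** *With $A'=CA\Gamma$, one has $\|\varphi_n(t)\|_{A'}\le(L\sqrt n)^n$, and for every $m\ge1$,*
$$
\Big\|\Psi(t)-e^{i\vartheta/h}\,W_{z_c(t)}\sum_{n<m}\epsilon^n\varphi_n(t)\Big\|\le\delta_m. \tag{3.5}
$$

*Proof.* Up to a real constant, $H_2$ is the Weyl quantization of the quadratic Taylor term of $H_0$. Its unitary propagator $U(t)$ therefore satisfies $U^*\hat YU=S(t)\hat Y$. Conjugation by $U$ multiplies $|\cdot|_k$ by at most $(C\Gamma)^k$.

In the Dyson series for $\varphi_n$, a term with $j\le n$ vertices contains $H_{k_1},\dots,H_{k_j}$, with $k_i\ge3$ and $\sum k_i=N:=n+2j$. There are at most $2^n$ choices of the $k_i$. For a word $w$ of length $l$, it follows that
$$
\|w\varphi_n\|\le2^n\sum_{j\le n}\frac{T^j}{j!}\,\big(CA\Gamma\sqrt{l+N}\big)^{l+N}.
$$
Now use (2.4), together with
$$
\frac{N^{N/2}}{j!}=N^{n/2}\,\frac{N^j}{j!}\le(3n)^{n/2}e^{3n}.
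$$
This gives $\|w\varphi_n\|\le(A'\sqrt l)^l(L\sqrt n)^n$, which is the first assertion.

Differentiating (2.3) and using Hamilton's equations, we have for any time-dependent profile $\psi$
$$
ih\partial_t\big(e^{i\vartheta/h}W_{z_c}\psi\big)=e^{i\vartheta/h}W_{z_c}\big(ih\dot\psi+H_0\psi+\epsilon H_1\psi\big).
$$
Apply Lemma 2 to each $\epsilon^n\varphi_n$, with $m+2-n$ terms. By (3.4), all the retained terms cancel in (2.2). The residual has norm at most
$$
\sum_{n<m}(L\epsilon\sqrt n)^n\,\delta_{m+2-n}\le h\,\delta_m .
$$
The exact evolution is unitary, so Duhamel's formula gives (3.5). ∎

The approximation in (3.5) depends neither on the self-adjoint extension nor on the values of $F$ far from $\sigma_0(\mathcal Z)$.

### 3.3 Stability analysis of the moment equations

Truncation destroys unitarity, and the coefficients of the moment equations grow with $K$. These equations therefore need their own stability estimate. We obtain it by the method of majorants, treating $\epsilon$ as a complex parameter and keeping the profile $\varphi$ fixed.

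**Lemma 4.** *For complex $|\epsilon|\le1/(L\sqrt K)$ and $h=\epsilon^2$, the truncated equations have a solution on $[0,T]$. It is holomorphic in $\epsilon$, and $|O^{(K)}(t)|\le C$.*

*Proof.* We first remove the linearized flow. Let $\mathsf Q$ be the quadratic Taylor polynomial of $H_0$ at $z_c(t)$. Its contributions to (2.8) are
$$
\dot z_c+\dot SS^{-1}(z-z_c)\qquad\text{and}\qquad g(\nabla P\cdot\dot SS^{-1}y),
$$
and the truncation deletes neither. Both disappear in the variables $z=z_c+S\zeta$, $y=S\eta$. This linear symplectic change preserves the Moyal product and the weights. Hence $\zeta$ and the moments $\tilde G^\alpha=g(\eta^\alpha)$ satisfy the truncated equations with Hamiltonian $\mathsf H-\mathsf Q$.

Suppose that, for some $r\le c/\Gamma$ with $K|h|\le r^2$,
$$
|\zeta_i|\le r,\qquad|\tilde G^\alpha|\le r^{|\alpha|}\quad(2\le|\alpha|\le K). \tag{3.6}
$$
Scalars do not contribute to brackets. Apart from these, the weight $k$ part of $\mathsf H-\mathsf Q$ is a combination of terms $h^j\,\eta_{i_1}\#\cdots\#\eta_{i_{k-2j}}$. Its total coefficient is at most
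$$
M_1=C\Gamma^3r^2,\qquad M_2=C\Gamma^3r,\qquad M_k=(C\Gamma)^k\quad(k\ge3).
$$
The first two bounds are Taylor's theorem for $H_0$, and the third follows from (2.7).

For a polynomial $P=\sum P_{\alpha j}\eta^\alpha h^j$, put
$$
\|P\|_r=\sum|P_{\alpha j}|\,r^{|\alpha|}|h|^j .
$$
If its degree is at most $K$, then $|g(P)|\le\|P\|_r$ by (3.6). Deleting terms can only decrease this norm.

Moyal multiplication by $\eta_i$, on either side, gives $\eta_iP\pm\frac{ih}2\partial_{i'}P$, where $i'$ is the conjugate index. On polynomials of degree at most $K$, its norm is therefore at most
$$
r+\frac{K|h|}{2r}\le2r. \tag{3.7}
$$

Take $P=\eta^\alpha$ and $a=|\alpha|\ge1$. The bracket of $P$ with a term of weight $k$ has weight $a+k-2$. It is retained only if this is at most $K$, in which case (3.7) applies to all the intermediate products. The bracket is a derivation of $\#$, and $\|\{P,\eta_i\}\|_r\le ar^{a-1}$. The retained terms thus contribute at most
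$$
\sum_{k\ge1}M_k\,k\,(2r)^{k-1}\,ar^{a-1}\le C\Gamma^3a\,r^{a+1}.
$$
The case $a=1$ gives $|\dot\zeta_i|\le C\Gamma^3r^2$. The term $\dot\zeta\cdot g(\nabla P)$, or any retained part of it, is then also at most $C\Gamma^3ar^{a+1}$. Consequently,
$$
|\dot\zeta_i|\le C_0\Gamma^3r^2,\qquad\Big|\frac{d}{dt}\tilde G^\alpha\Big|\le C_0\Gamma^3|\alpha|\,r^{|\alpha|+1}, \tag{3.8}
$$
where $C_0$ does not depend on $K$.

Now let $r$ depend on time according to
$$
\dot r=C_1\Gamma^3r^2,\qquad r(0)=r_0=\frac1{2C_1\Gamma^3(1+T)},
$$
with $C_1>C_0$ large. Then $r\le2r_0\le c/\Gamma$ on $[0,T]$.

Initially $\zeta=0$ and $|\tilde G^\alpha|\le(A|\epsilon|\sqrt K)^{|\alpha|}$. If $A|\epsilon|\sqrt K<r_0$, the inequalities (3.6) hold strictly at $t=0$, and also $K|h|\le r^2$. By (3.8), at a first time of equality the right-hand side of (3.6) would be growing faster than the left-hand side, which is impossible.

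The solution therefore exists on $[0,T]$, and it depends holomorphically on $\epsilon$. Finally, (2.7) and (3.7) give $|O^{(K)}|\le C\sum_k(C\Gamma r)^k\le C$. ∎

*Proof of the theorem.* Put $m=K+1$. We compare both sides of (2.9) with a single polynomial in $\epsilon$.

First insert (3.5) in the exact expectation value, which is allowed because $O$ is bounded. Apply Lemma 2 to $O$, keeping terms of total order below $m$, and then apply (3.1). By (2.5) and Lemma 3, a resulting term of order $n$ is at most $L(L\epsilon\sqrt m)^n$. There are at most $m^3$ terms of order $m$ or higher. Hence
$$
\Big|\langle\Psi,O\Psi\rangle-\sum_{n<m}\epsilon^no_n\Big|\le\delta_m,\qquad o_n=\sum_{a+k+b=n}\langle\varphi_a,O_k\varphi_b\rangle . \tag{3.9}
$$

Next, consider the formal series $\psi=\sum_n\epsilon^n\varphi_n$. By (3.4), it solves $ih\dot\psi=\sum_{k\ge2}\epsilon^kH_k\psi$. Its norm is one, since the $H_k$ are symmetric. Define formal means and moments by
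$$
z=z_c+\epsilon\langle\psi,\hat Y\psi\rangle,\qquad g(P)=\big\langle\psi,P(z_c-z+\epsilon\hat Y)_{\rm Weyl}\,\psi\big\rangle .
$$
We have $\{P,\mathsf H_1(z_c;\cdot)\}=\dot z_c\cdot\nabla P$, and $\mathsf H$ depends only on $z+y$. Differentiating in time thus shows that these series solve the full system (2.8). Similarly, $g(\mathsf O)=\sum_n\epsilon^no_n$.

Here $G^\alpha=O(\epsilon^{|\alpha|})$, so every deleted term is $O(\epsilon^m)$. The formal solution and the Taylor series of the truncated solution therefore satisfy the same equations modulo $\epsilon^m$, with the same initial data. Both equal $(z_c,0)$ at order zero. At each higher order, the coefficients obey a linear differential equation whose source is fixed by the lower orders. By induction, the two series agree modulo $\epsilon^m$.

It follows that $\sum_{n<m}\epsilon^no_n$ is the Taylor polynomial of $O^{(K)}$. By Lemma 4 and Cauchy's estimate, it differs from $O^{(K)}$ by at most $\delta_m$. Together with (3.9), this proves (2.9). ∎

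In [13], the Hamiltonian has no explicit dependence on $h$, and only the moments of order above $K$ are dropped. That convention retains additional terms, of weight at most $3K$. The proof covers it after replacing $K|h|\le r^2$ by $3K|h|\le r^2$.

## 4 Examples of LQC models

### 4.1 Friedmann–Robertson–Walker models

In the flat model [2], the constraint is a three-term difference operator in the volume variable $v$, with step four. After the weight of the inner product is absorbed in the wave function, its coefficients at large $v$ are $v^2$ times functions analytic in $1/v$.

Setting $x=hv/4$ and multiplying the operator by $h^2$ gives the form (2.1), with
$$
\sigma_0=48\pi G_{\rm N}\,x^2\sin^2(\xi/2),
$$
where $G_{\rm N}$ is Newton's constant. We choose $h$ so that the bounce occurs at $x$ of order one. The theorem then applies through the bounce in every superselection sector. Other symmetric factor orderings and inverse volume corrections only change the analytic functions of $1/v$.

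In the closed [17] and open [18] models, the curvature enters through a parameter $\kappa$ proportional to $h^{1/3}$. The operator is symmetric for every value of $\kappa$, and our estimates are uniform for bounded $\kappa$. We may therefore treat it as an independent parameter.

The theorem thus covers the passage through the bounce in these models as well. The failure of essential self-adjointness in the open model causes no difficulty, since (2.9) holds for every extension.

### 4.2 Cosmological constant

A cosmological constant $\Lambda$ adds a multiple of $-\Lambda x^2$ to $\sigma_0$. For $\Lambda>0$, the theorem applies on any interval of the scalar clock ending before the effective volume diverges, again for every extension.

For $\Lambda<0$, the effective trajectories are regular closed curves on the phase space cylinder, so $\Gamma\le C(1+T)$. By (2.10), the error is then $O(\exp(-h^{-1/2}))$ for $T\le h^{-c}$, with some $c>0$. The number of cycles covered grows as a power of the volume.

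### 4.3 Bianchi models

For Bianchi I in the improved dynamics [5, 6], the variables are $v$ and two anisotropies $\lambda_2,\lambda_3$. At large $v$ in the positive octant,
$$
\Theta\propto\sum_{i\ne j}\Omega_i\Omega_j,\qquad\Omega_i=\sqrt v\,\widehat{\sin b_i}\,\sqrt v .
$$
Each holonomy shifts $v$ by $\pm2$. For $i=2,3$, it also multiplies $\lambda_i$ by $(v\pm2)/v$.

Set $x_1=hv/2$ and $x_i=\ln(h^{1/3}\lambda_i)$ for $i=2,3$. The steps in $x_i$ become $hs$, with
$$
s=h^{-1}\ln(1\pm h/x_1).
$$
This is analytic at $h=0$ and depends only on $x_1$ and $h$. Sums and products of operators of this kind are again of this kind, so the model belongs to the polymer case. Its leading symbol is
$$
\sigma_0\propto x_1^2\sum_{i<j}\sin b_i\sin b_j,\qquad b_1=\xi_1,\quad b_i=\xi_1+\xi_i/x_1 ,
$$
which is the effective constraint used in the literature.

The states (2.3) are thus normalizable in the original discrete inner product. They follow the effective equations with error $O(h)$, and the optimally truncated equations with exponentially small error. No condition on characteristic roots was used. In particular, on the time interval considered, the growing modes of [7] cannot affect these expectation values by more than (2.10).

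The Bianchi II and IX constraints [5] contain further terms built from the same holonomies, powers of the triads, and inverse triad corrections analytic in $1/v$. Their structure constants enter multiplied by $h^{1/3}$ and are treated like $\kappa$ above. The theorem therefore applies to both models.

## 5 Summary

We have shown that the truncation method is a numerical technique for the quantum constraint with a controlled error. At order $K$ the error is at most $[L^2(K+1)h]^{(K+1)/2}$, and at the best order it is exponentially small in the volume. The method requires neither a large lattice, nor equidistant coordinates, nor von Neumann stability. Appendix A shows that the dependence on $K$ and $h$ cannot be improved in general.

Some questions remain open. We have used a matter clock and a symmetric constraint, so the vacuum Schwarzschild interior is not covered. The trajectory must stay in a fixed compact set, which excludes a complete cycle of a large closed universe. The states must be sharply peaked, although $A$ may grow as a small power of $1/h$. Finally, we have not optimized the constants in $L$.

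## A Lower bounds in a solvable isotropic model

For the flat model with a dust clock, the effective Hamiltonian is proportional to $v(\sin^2b-\Lambda/\Lambda_{\rm crit})$ [16]. At $\Lambda=\Lambda_{\rm crit}/2$ this equals $\frac12v\sin\xi$, with $\xi=2b-\pi/2$. Evolving backwards and rescaling, we take $H_0=-x\sin\xi$, with $F(E)=E$ and the symmetric ordering
$$
(\Theta\psi)(x)=\frac i2\big[(x+h/2)\psi(x+h)-(x-h/2)\psi(x-h)\big],\qquad x\in h\mathbb Z .
$$
Its Weyl symbol is exactly $-x\sin\xi$.

The solvability of such Hamiltonians is well known [16, 19]. In the $\xi$ representation, $\Theta$ generates the transport of half-densities along $\dot\xi=\sin\xi$. Functions of $\xi$ therefore evolve classically, with $\tan(\xi_t/2)=e^t\tan(\xi/2)$. At $T=\ln3$ this gives
$$
e^{i\xi_T}=\frac{e^{i\xi}-\frac12}{1-\frac12e^{i\xi}}=-\frac12+\frac32\sum_{n\ge1}2^{-n}e^{in\xi}. \tag{A.1}
$$

We start at $z_c(0)=(30,0)$, on the de Sitter trajectory, and take $\chi=1$ on $[5,55]$. As in Lemma 1, Poisson summation gives
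$$
\langle\Psi(0),e^{in\hat\xi}\Psi(0)\rangle=\langle\varphi,e^{n\epsilon\partial_u}\varphi\rangle+O(e^{-c/h}) \tag{A.2}
$$
whenever $\|\varphi\|_3=1$. The error is uniform in $n$, because translating one factor does not change the convolution bound used there.

**Divergence for a Gaussian state.** Let $\varphi=\pi^{-1/4}e^{-u^2/2}$ and $O=\cos\hat\xi$. The main term in (A.2) is $e^{-n^2h/4}$. The sampling error is $O(e^{-\pi^2/h})$, and the cut-off error is smaller. Thus
$$
\langle\Psi(T),O\Psi(T)\rangle=-\frac12+\frac32\sum_{n\ge1}2^{-n}e^{-n^2h/4}+O(e^{-2/h}).
$$

Since $\mathsf H$ is linear in $x$, the mean and moments of $\xi$ form a closed subsystem, which determines $O^{(K)}$. By parity, the mean and the odd moments remain zero. If $\Pi_K$ denotes Taylor truncation at degree $K$, the subsystem is
$$
\frac d{dt}g(P)=g\big(\Pi_K(P'\sin\xi)\big).
$$
The map $P\mapsto P'\sin\xi$ never lowers the order of vanishing at zero. Hence $O^{(K)}(T)$ is obtained by applying the initial moments to $\Pi_K\cos\xi_T$. With $j=\lfloor K/2\rfloor+1$,
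$$
O^{(K)}(T)=-\frac12+\frac32\sum_{n\ge1}2^{-n}\sum_{i<j}\frac{(-n^2h/4)^i}{i!}.
$$

For $a>0$, the remainder of $e^{-a}$ after $j$ terms has sign $(-1)^j$. Since $e^{-s}\ge1-s$, its modulus is
$$
\frac{a^j}{(j-1)!}\int_0^1(1-s)^{j-1}e^{-as}\,ds\ge\frac{a^j}{j!}\,\frac{j}{j+a}.
$$
All values of $n$ therefore contribute with the same sign. The term $n=2j$ alone contributes at least $\frac32(jh/4)^j/(1+jh)$.

Because $(jh/4)^j\ge e^{-4/(eh)}$ and $4/e<3/2$, this dominates $e^{-2/h}$ uniformly in $j$. For all sufficiently small $h$ and every $K\ge1$, we conclude that
$$
\big|\langle\Psi(T),O\Psi(T)\rangle-O^{(K)}(T)\big|\ge\frac{(jh/4)^j}{1+jh}. \tag{A.3}
$$
For odd $K$, this matches (2.9) up to the value of $L$. No order gives an error below $e^{-3/(2h)}$, and at fixed $h$ the truncations diverge as $K\to\infty$.

**Other closures.** One might try to improve the rate by estimating the higher moments rather than deleting them. This is impossible uniformly over our class of states.

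Let $e_n$ be the real normalized Hermite functions, put $m=K+1$, and take the two profiles with Fourier transforms
$$
\hat\varphi_\pm=\frac{e_0\pm2^{-m}e_m}{\sqrt{1+4^{-m}}}.
$$
A word of length $l$ changes the Hermite level by at most $l$. The two profiles therefore have zero mean and identical moments through order $K$. Also,
$$
\|we_m\|\le(2(m+l))^{l/2}\le(2l)^{l/2}e^{m/2},
$$
which gives $\|\varphi_\pm\|_3=1$.

Using (A.1), (A.2) and
$$
\int e_0(k)e_m(k)e^{i\lambda k}\,dk=\frac{(i\lambda/\sqrt2)^m}{\sqrt{m!}}\,e^{-\lambda^2/4},
$$
we find that their expectation values of $e^{i\hat\xi}$ at time $T$ differ by
$$
\frac{6\cdot2^{-m}}{1+4^{-m}}\,\frac{(i\epsilon/\sqrt2)^m}{\sqrt{m!}}\sum_{n\ge1}2^{-n}n^me^{-n^2h/4}+O(e^{-c/h}).
$$
For $mh\le1$, the term $n=m$ shows that the main part has modulus at least $5(mh/64)^{m/2}$. If $mh$ is below a sufficiently small constant, the error $O(e^{-c/h})$ is less than half of this.

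The difference appears in $\cos\hat\xi$ for even $m$, and in $\sin\hat\xi$ for odd $m$. In this range of $K$, any method whose input is the initial mean and the moments through order $K$ must therefore be in error by at least $[(K+1)h/64]^{(K+1)/2}$ on one of these two states.
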